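\documentclass[reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Bell nonlocality threshold for isotropic and random quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine when two standard families of large bipartite states violate a Bell inequality. We first show that the isotropic state on $\C^d\otimes\C^d$ becomes nonlocal at visibility $(2+o(1))\log d/d$, for von Neumann measurements and for general POVMs alike. This closes the gap between the known bounds, of orders $\log d/d$ and $\log^2d/d$. We then study random states on $\C^n\otimes\C^k$ induced by an environment of dimension $s$. For $k\to\infty$ and $n\ge k^2$, the Bell threshold is $s\sim n$, the same as that of the reduction criterion. Above it there is a local model for all POVMs. Below it the state wins with certainty a game that has no perfect classical strategy. Finally, we locate the threshold up to logarithmic factors in the balanced regime.
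\end{abstract}

\maketitle

\section{Introduction}

A state that violates a Bell inequality is entangled, but the converse is false: Werner \cite{wer} found entangled states whose statistics are reproduced by a local hidden variable model. Locating the boundary of the set of local states is difficult, because one has to control all Bell inequalities, with any number of settings. We refer to Brunner et al.\ \cite{bcp} for a survey.

In large dimension, one can look for \emph{thresholds} instead. For random induced states, this has been done for the partial transposition by Aubrun \cite{aub} and by Banica and Nechita \cite{bn}, for realignment by Aubrun and Nechita \cite{an}, for separability by Aubrun, Szarek and Ye \cite{asy}, and for moment criteria by Lancien and McShane \cite{lm}. Jivulescu, Lupa and Nechita \cite{jln} treated the \emph{reduction criterion} $\rho\le\rho_A\otimes I$. On $\C^n\otimes\C^k$, with $k$ fixed, $n\to\infty$ and an environment of dimension $s\sim cnk$, they found the threshold
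\begin{equation}\label{eq:cred}
c_{red}=\frac{(1+\sqrt{k+1})^2}{k(k-1)}.
\end{equation}
This criterion matters because the states that violate it are useful: they are distillable \cite{hh}, whereas a negative partial transpose does not guarantee this \cite{fai}. We ask the corresponding question for nonlocality. How far beyond the reduction threshold must one go before a single copy of the state violates a Bell inequality?

We begin with the \emph{isotropic states}
$$\rho_p=p\,\phi\phi^*+(1-p)\frac{I}{d^2},\qquad \phi=\frac1{\sqrt d}\sum_{i=1}^de_i\otimes e_i,$$
which violate the reduction criterion for $p>1/(d+1)$ \cite{hh}. Almeida et al.\ \cite{alm} gave a local model for projective measurements up to $p\sim\log d/d$, which is also the steering threshold of Wiseman, Jones and Doherty \cite{wjd}. Kotowski and Oszmaniec \cite{ko} reached the same order for POVMs, with a smaller constant. In the other direction, the analysis of the Khot--Vishnoi game by Buhrman et al.\ \cite{brs} gives nonlocality for $p\ge C\log^2d/d$, see Palazuelos \cite{pal}. To our knowledge, the order of the threshold has remained open. We find both the order and the constant (for precise statements, see Theorems \ref{thm:iso-nl} and \ref{thm:iso-l}).

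\begin{theoremx}
The threshold for the Bell nonlocality of $\rho_p$ is
$$p_{Bell}=(2+o(1))\frac{\log d}{d},$$
both for von Neumann measurements and for arbitrary POVMs. It is thus asymptotically twice the steering threshold.
\end{theoremx}

For random states the comparison with the reduction criterion turns out differently (see Theorems \ref{thm:rand-nl}, \ref{thm:rand-l} and \ref{thm:bal}).

\begin{theoremx}
Let $\rho$ be a random state on $\C^n\otimes\C^k$ induced by an environment $\C^s$, and let $\eps>0$. For $k_\eps\le k\le n$, the following hold with probability tending to one as $n\to\infty$.
\begin{enumerate}
\item In the unbalanced case $n\ge k^2$, the state $\rho$ is nonlocal if $s\le(1-\eps)n$, and local for all POVMs if $s\ge(1+\eps)n$. In particular, the Bell threshold is asymptotic to $c_{red}$ as $k\to\infty$.
\item In the case $n\le k^2$, which includes the balanced one, $\rho$ is nonlocal if $s\le c_0k^2/\log^4k$, and local if $s\ge C_0(n+k^2/\log k)$, with absolute constants $c_0,C_0>0$.
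\end{enumerate}
\end{theoremx}

The Bell inequality behind the first theorem concerns the correlation of two Gaussian sets of measure $1/d$, as a function of a complex noise parameter. After multiplication by a Gaussian factor, this function is approximately the Laplace transform of a positive measure. The correlation inequality of Chakrabarti and Regev \cite{cr} is a second order statement of the same kind. We obtain all orders by cutting a set into pieces that satisfy a Poincar\'e inequality after smoothing. Decompositions in this spirit are due to Eldan \cite{eld}, Austin \cite{aus} and G\"o\"os et al.\ \cite{glm}. Our local models combine the fallback device of Barrett \cite{bar} with Grothendieck's inequality. For random states, nonlocality comes from state exclusion, as in the argument of Pusey, Barrett and Rudolph \cite{pbr}.

The paper is organized as follows. Section \ref{sec:bell} contains general facts about Bell locality, and Section \ref{sec:gauss} the Gaussian tools. Isotropic states are treated in Sections \ref{sec:iso-nl} and \ref{sec:iso-l}, and random states in Sections \ref{sec:random}--\ref{sec:bal}. In Section \ref{sec:comp} we compare the thresholds and say what remains open. Two lemmas are proved in the appendices.

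\section{Bell locality}\label{sec:bell}

A state $\rho$ on $\C^n\otimes\C^k$ is \emph{local} if, for every finite family of POVMs $(A^x_i)_i$ and $(B^y_j)_j$, the array $\Tr\rho(A^x_i\otimes B^y_j)$ is a convex combination of deterministic strategies $x\mapsto i(x)$, $y\mapsto j(y)$. It is \emph{von Neumann local} if this holds for measurements in orthonormal bases. Both sets of states are convex and invariant under local unitaries. By refining outcomes, it suffices to consider POVMs with rank one elements.

Logarithms are natural. We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|_p$ for Schatten norms, and $\|\cdot\|$ for the operator norm. We identify $\C^n$ with $\R^{2n}$, denote by $\gamma$ the standard Gaussian measure of a real Euclidean space, and put $\hat a=a/|a|$. A \emph{standard complex} Gaussian variable has $\E|w|^2=1$. For the concentration inequalities and nets that we use, see \cite{as}.

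\subsection{Bell inequalities from random bases}

Let $\mathcal D_n$ be the set of probability densities $u$ on $(\C^n,\gamma)$ that depend only on the line $\C a$ and satisfy $u\le n$. Put
$$f_\rho(a,b)=nk\,\langle\hat a\otimes\hat b,\rho\,(\hat a\otimes\hat b)\rangle.$$

\begin{lemma}\label{lem:bases}
If $\rho$ is von Neumann local, then for every real polynomial $B$,
$$\iint B f_\rho\,d\gamma\,d\gamma\ \ge\inf_{u\in\mathcal D_n,\,v\in\mathcal D_k}\iint B(a,b)u(a)v(b)\,d\gamma(a)\,d\gamma(b).$$
\end{lemma}

\begin{proof}
Averaging over radii and phases, we may replace $B$ by a continuous function of two lines. Cut $U(n)$ and $U(k)$ into finitely many small cells, and choose one basis in each cell. Alice and Bob receive the cells of two independent Haar unitaries, and their payoff is the value of $B$ at the two basis vectors that they output. As the cells shrink, the quantum payoff tends to the left hand side.

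A deterministic strategy for Alice selects a column $Ue_{i(U)}$. Each of the $n$ columns is uniformly distributed, so the selected line has a density in $\mathcal D_n$. The same holds for Bob. Hence every deterministic payoff is at least the right hand side, up to an error that vanishes with the size of the cells.
\end{proof}

\subsection{Approximate local models}

Fix finitely many measurements, and attach to each a probability vector, $(\mu_i)$ for Alice and $(\nu_j)$ for Bob. From now on the indices $i,j$ also record the measurement, and sums over them run over the outcomes of one measurement. We call a kernel $K_{ij}$ \emph{local} if the array $\mu_i\nu_jK_{ij}$ is local.

A \emph{model} is a family of real square integrable random variables $f_i,g_j$ with $\sum\mu_if_i=\sum\nu_jg_j=1$. It is \emph{positive} if all $f_i,g_j\ge0$, and in that case $\E f_ig_j$ is a local kernel. We write $\|f\|=\max_i\|f_i\|_{L^2}$. Note that $\|f\|,\|g\|\ge1$ for every model.

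\begin{lemma}\label{lem:round}
Let $(f,g)$ be a model and $(\hat f,\hat g)$ a positive model on the same probability space. If $\|f-\hat f\|\,\|g\|\le\eta$ and $\|\hat f\|\,\|g-\hat g\|\le\eta$, then the kernel $(\E f_ig_j+18\eta)/(1+18\eta)$ is local.
\end{lemma}

\begin{proof}
Put $r_i=f_i-\hat f_i$, so that $\sum\mu_ir_i=0$ and $|\E r_i|\le\eta$. Then $\eta+\E r_i$ is $\eta$ times a local kernel.

By Grothendieck's inequality with $K_G<2$ \cite{pis}, there are random signs with $\E r_ig_j=2\eta\,\E\sigma_i\tau_j$. Multiplying all of them by a common random sign, we may assume that they are centered. Let $\sigma_i^\circ=\sigma_i-\sum_l\mu_l\sigma_l$, and define $\tau_j^\circ$ likewise. Then
$$8\eta+\E r_i(g_j-1)=8\eta\,\E(1+\sigma_i^\circ/2)(1+\tau_j^\circ/2),$$
and the model on the right is positive. Thus $9\eta+\E r_ig_j$ is $9\eta$ times a local kernel. The same holds for $9\eta+\E\hat f_i(g_j-\hat g_j)$. Adding these two kernels to $\E\hat f_i\hat g_j$ proves the lemma.
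\end{proof}

The next lemma produces positive responses for an arbitrary POVM.

\begin{lemma}\label{lem:resp}
Let $(d\nu_jb_jb_j^*)_j$ be a POVM on $\C^d$, with $|b_j|=1$, and let $y$ be a standard complex Gaussian $d\times r$ matrix. Let $\varphi:\C^r\to[0,S]$ have Gaussian mean at most $1$, and let $\sqrt\varphi$ be $\sqrt S$-Lipschitz. For $0<\beta<1$, put
$$g_j=1+\beta\big(\varphi(b_j^*y)-\bar\varphi\big),\qquad\bar\varphi=\sum_l\nu_l\varphi(b_l^*y).$$
Then there are $\hat g_j\ge0$ with $\sum\nu_j\hat g_j=1$, $|\hat g_j-1|\le|g_j-1|$ and $\|g-\hat g\|\le Se^{-c_\beta d/S}$, where $c_\beta>0$ depends only on $\beta$.
\end{lemma}

\begin{proof}
Let $\hat g=g$ if $\beta\bar\varphi\le1$, and $\hat g=1$ otherwise. Since $\sum\nu_lb_lb_l^*=I/d$, the function $y\mapsto\sqrt{\bar\varphi}$ is $\sqrt{S/d}$-Lipschitz. Its mean is at most $1$. Gaussian concentration gives $\mathbb P(\beta\bar\varphi>1)\le\exp(-(\beta^{-1/2}-1)^2d/S)$, and we always have $|g_j-1|\le S$.
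\end{proof}

We shall build $\varphi$ from the following functions. For $0<\eps<1$ and $\xi\in\C$, let $\varphi_\xi$ be the density of the complex Gaussian law of mean $\xi$ and variance $\eps$, with respect to the standard one. Then
\begin{equation}\label{eq:spike}
\varphi_\xi(w)=\frac1\eps\exp\Big(\frac{|\xi|^2}{1-\eps}-\frac{1-\eps}{\eps}\Big|w-\frac{\xi}{1-\eps}\Big|^2\Big),\qquad
\E\varphi_\xi(w)^2=\frac{e^{2|\xi|^2/(2-\eps)}}{\eps(2-\eps)}.
\end{equation}

\section{Some elements of Gaussian analysis}\label{sec:gauss}

No constant in this section depends on the dimension. For $u\in L^2(\R^N,\gamma)$, define the symmetric tensors $u^{(j)}$ by
$$\tilde u(\theta):=\int u(a)e^{\langle\theta,a\rangle-|\theta|^2/2}\,d\gamma(a)=\sum_{j\ge0}\frac{\langle u^{(j)},\theta^{\otimes j}\rangle}{j!}.$$
Their entries are the integrals of $u$ against Hermite polynomials, and $\|u\|_{L^2}^2=\sum|u^{(j)}|^2/j!$. Suppose that $0\le u\le e^L$, $\int u\,d\gamma\le1$ and $L\ge2$. H\"older's inequality and the hypercontractive bound $\|f\|_{L^L}\le L^{j/2}\|f\|_{L^2}$, for polynomials $f$ of degree $j$, give
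\begin{equation}\label{eq:level}
|u^{(j)}|\le C_jL^{j/2}\Big(\int u\,d\gamma\Big)^{1/2}.
\end{equation}

For a bounded probability density $u$, define the \emph{cumulants} $\kappa_j$ by $\log\tilde u(\theta)=\sum_{j\ge1}\langle\kappa_j,\theta^{\otimes j}\rangle/j!$. Thus $m=\kappa_1$ is the mean and, with $\Delta=\kappa_2$, the covariance is $I+\Delta$. Since Gaussian laws maximize entropy for a given covariance,
\begin{equation}\label{eq:maxent}
D(u):=\int u\log u\,d\gamma\ \ge\ \tfrac12\big(|m|^2+\Tr\Delta-\log\det(I+\Delta)\big).
\end{equation}

Fix $0<\eps\le1/8$. If $a$ has density $u$ and $G$ is an independent standard Gaussian vector, then $y=\sqrt\eps\,a+\sqrt{1-\eps}\,G$ has density $\mathcal Tu$, where $\mathcal T$ is an Ornstein--Uhlenbeck operator. The logarithmic Sobolev inequality and its reverse form \cite[Chapter 5]{bgl} give
\begin{equation}\label{eq:lsi}
D(\mathcal Tu)\le\eps D(u),\qquad\int\frac{|\nabla\mathcal Tu|^2}{\mathcal Tu}\,d\gamma\le\frac{2\eps}{1-\eps}D(u).
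\end{equation}

\begin{definition}\rm
A probability density $u$ is \emph{$L$-regular} if $u\le e^L$ and if the vector $y$ above satisfies $\Var f(y)\le800\,\E|\nabla f(y)|^2$ for all polynomials $f$.
\end{definition}

\begin{lemma}\label{lem:dec}
Every probability density $u\le e^L$ can be written as a finite sum $u=u_0+\sum_{i\ge1}w_iu_i$, where $u_0\ge0$, $\int u_0\,d\gamma\le e^{-\eps L}$, $w_i>0$, and each $u_i$ is $(1+4\eps)L$-regular.
\end{lemma}

The proof is given in Appendix \ref{app:dec}. Regular densities have small cumulants.

\begin{proposition}\label{prop:cum}
If $u$ is $L$-regular, then
$$|\kappa_j|\le C_{j,\eps}\sqrt L\quad(j\ge1),\qquad|\kappa_j(e,\cdot)|\le C_{j,\eps}|e|\quad(j\ge2,\ e\in\R^N).$$
\end{proposition}

\begin{proof}
The cumulants of $\mathcal Tu$ are $\eps^{j/2}\kappa_j$, so it is enough to bound these. Define the Appell polynomials of $y$ by
$$\frac{e^{\langle\theta,y\rangle}}{\E e^{\langle\theta,y\rangle}}=\sum_{j\ge0}\frac{\langle A_j(y),\theta^{\otimes j}\rangle}{j!}.$$
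For $j\ge1$ they are centered, and $\partial_i\langle B,A_j\rangle=j\langle B(e_i,\cdot),A_{j-1}\rangle$ for symmetric tensors $B$. Iterating the Poincar\'e inequality, we get $\E\langle B,A_j\rangle^2\le800^j(j!)^2|B|^2$. By duality,
\begin{equation}\label{eq:appell}
|\E fA_j|\le C_j\|f\|_{L^2}
\end{equation}
for every real random variable $f$.

Let $\alpha=\nabla\log\mathcal Tu(y)$. By \eqref{eq:lsi}, $\E|\alpha|^2\le L$. Integration by parts gives
$$\nabla\log\widetilde{\mathcal Tu}(\theta)=\frac{\E\,y\,e^{\langle\theta,y\rangle}}{\E e^{\langle\theta,y\rangle}}-\theta=\frac{\E\,\alpha\,e^{\langle\theta,y\rangle}}{\E e^{\langle\theta,y\rangle}}.$$
Comparing coefficients, we obtain
$$\eps^{(j+1)/2}\kappa_{j+1}(e,\cdot)=\E\langle e,\alpha\rangle A_j=\E\langle e,y\rangle A_j-\mathbf 1_{j=1}\,e.$$
The first bound follows from the middle expression and \eqref{eq:appell}, by summing squares over an orthonormal basis of vectors $e$. The second follows from the last expression, because $A_j$ is centered for $j\ge1$ and $\Var\langle e,y\rangle\le800|e|^2$.
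\end{proof}

\section{Isotropic states: the Bell inequality}\label{sec:iso-nl}

For $z\in\C=\R^2$, let $R_z$ denote multiplication by $z$ on $\C^d=\R^{2d}$. The \emph{profile} of two functions $u,v\in L^2(\gamma)$ is
$$F_{u,v}(z)=\sum_{j\ge0}\frac1{j!}\langle u^{(j)},R_z^{\otimes j}v^{(j)}\rangle.$$
For $|z|<1$, this is $\E u(a)v(b)$ for Gaussian vectors with correlation $z$. We only use it as a formal power series in the two real coordinates of $z$.

\begin{proposition}\label{prop:profile}
Let $u,v$ be $L$-regular, with $L\ge2$. There is a random vector $X\in\R^2$, with finite moments, such that
$$F_{u,v}(z)\,e^{2L|z|^2}=\E e^{\langle z,X\rangle}\cdot\exp\Big(\sum_{j\ge3}E_j(z)\Big),$$
where $E_j$ is a homogeneous polynomial of degree $j$ whose coefficients are at most $C_{j,\eps}L^{(j-1)/2}$ in absolute value.
\end{proposition}

\begin{proof}
Primes refer to $v$. By the moment-cumulant formula, $u^{(j)}=\sum_\sigma\kappa_\sigma$, where $\sigma$ runs over the partitions of $\{1,\dots,j\}$ and $\kappa_\sigma$ is the tensor product of one cumulant for each block. The scalar product $\langle\kappa_\sigma,R_z^{\otimes j}\kappa'_{\sigma'}\rangle$ factorizes over the blocks of $\sigma\vee\sigma'$. The exponential formula therefore gives
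$$\log F_{u,v}(z)=\sum_{j\ge1}\frac1{j!}\sum_{\sigma\vee\sigma'=\hat1_j}\langle\kappa_\sigma,R_z^{\otimes j}\kappa'_{\sigma'}\rangle.$$
Each term is a tensor network on a connected bipartite multigraph with $j$ edges, whose vertices are the blocks of $\sigma$ and of $\sigma'$. We call the stars and the double edge \emph{principal}, and we let $E_j$ collect the other terms of degree $j$. All connected graphs with $j\le2$ are principal.

\emph{Non-principal terms.} By homogeneity it suffices to bound them for $|z|=1$, when $R_z$ is orthogonal. A network without self-loops is bounded by the product of the Euclidean norms of its tensors. Suppose that the graph has $l$ leaves, and let $e=j-l\ge1$ be the number of edges joining two inner vertices.

We first contract each leaf into its neighbor. By Proposition \ref{prop:cum}, an inner vertex with $l_0\ge1$ leaves becomes a tensor of norm at most $CL^{l_0/2}$. An inner vertex without leaves has norm at most $C\sqrt L$. If there are $w$ vertices of this second kind, the term is at most $CL^{(l+w)/2}$.

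Each of these $w$ vertices meets at least two of the $e$ edges, and each other inner vertex meets at least one. Hence $w\le e-1$, which gives the bound $CL^{(j-1)/2}$, unless the graph is a cycle. A non-principal cycle has even length $j\ge4$. Its value $\Tr(\Delta R_z\Delta'R_z^T)^{j/2}$ is at most $CL$, because $\Delta$ and $\Delta'$ have operator norm at most $C$ and Euclidean norm at most $C\sqrt L$.

\emph{Principal terms.} The single edge is a star in two ways, so these terms add up to
$$\log\tilde u(R_zm')+\log\tilde v(R_z^Tm)-\langle m,R_zm'\rangle+\tfrac12\Tr(\Delta R_z\Delta'R_z^T).$$
Let $a,b$ be independent, with densities $u,v$. The exponential of this sum is $e^{q(z)}\E e^{\langle z,X_0\rangle}$, where
\begin{align*}
\langle z,X_0\rangle&=\langle a,R_zm'\rangle+\langle m,R_zb\rangle-\langle m,R_zm'\rangle,\\
q(z)&=\tfrac12\Tr(\Delta R_z\Delta'R_z^T)-\tfrac12|z|^2\big(|m|^2+|m'|^2\big).
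\end{align*}
Let $|z|=1$ and $\Delta''=R_z\Delta'R_z^T$. The matrix $M=(I+\Delta)(I+\Delta'')$ has positive eigenvalues, so $\Tr(M-I)\ge\log\det M$. Together with \eqref{eq:maxent}, this gives $q(z)\ge-D(u)-D(v)\ge-2L$. Thus the quadratic form $q(z)+2L|z|^2$ is nonnegative, and its exponential is the Laplace transform of a Gaussian vector. We obtain $X$ by adding an independent copy of this vector to $X_0$.
\end{proof}

\begin{theorem}\label{thm:iso-nl}
Let $\delta>0$. For $d$ large enough, the state $\rho_p$ is not von Neumann local when $p\ge(2+\delta)\log d/d$.
\end{theorem}

\begin{proof}
Put $L=\log d$. By convexity we may assume that $p=(2+\delta)L/d$. Choose $\eps\le1/8$ so small that
$$\tau:=\frac{2+\delta}{4(1+4\eps)}>\frac12,$$
and put $L'=(1+4\eps)L$. The function $w(x)=1+\tau(|x|^2-2)$ on $\R^2$ is negative near the origin. Polynomials are dense in $L^2((1+|x|^2)\gamma)$, so there is a polynomial $P_0$ with $\int P_0^2w\,d\gamma<0$. Fix $J\ge\deg P_0$ and $\eta>0$ such that $P=P_0^2+\eta(1+|x|^2)^J$ still satisfies $\int Pw\,d\gamma<0$. Define
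$$\mathcal B(u,v)=P(\partial_\zeta)\Big[F_{u,v}\big(\zeta/\sqrt{4L'}\big)\,e^{|\zeta|^2/2}\Big]\Big|_{\zeta=0}.$$
This bilinear form has a polynomial kernel, so Lemma \ref{lem:bases} applies to it.

\emph{The classical value.} Let $u,v$ be $L'$-regular. By Proposition \ref{prop:profile}, the series in brackets equals $\E e^{\langle\zeta,X\rangle}\cdot(1+\mathcal E(\zeta))$ for some random vector $X$, where the coefficients of $\mathcal E$ up to degree $2J$ are $O(L^{-1/2})$. Hence
$$\mathcal B(u,v)=\E\big[P(X)+(\mathcal E(\partial)P)(X)\big].$$
Since $|\mathcal E(\partial)P|\le O(L^{-1/2})(1+|x|^2)^J$, we have $\mathcal B(u,v)\ge0$ for large $d$.

For general $u,v\in\mathcal D_d$, we decompose both densities by Lemma \ref{lem:dec}. By \eqref{eq:level}, the terms that involve $u_0$ or $v_0$ contribute $O(L^Je^{-\eps L/2})$. So $\mathcal B(u,v)\ge-o(1)$, uniformly in $u$ and $v$.

\emph{The quantum value.} After complex conjugation of $b$, which preserves $\mathcal D_d$,
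$$f_{\rho_p}(a,b)=1+p\big(d|\langle\hat a,\hat b\rangle|^2-1\big)=1+\frac pd\sum_Hg_H(a)g_H(b).$$
Here $H$ runs over an orthonormal basis of the traceless Hermitian matrices, and $g_H(a)=d\langle\hat a,H\hat a\rangle$. The function $g_H$ is centered and invariant under phases, and $\|g_H\|_{L^2}^2=d/(d+1)$. Its scalar product with $\frac12\langle a,Ha\rangle$, a unit vector of the second Hermite space, is also $d/(d+1)$. By bilinearity, the profile of $f_{\rho_p}$ is therefore
$$1+\sum_{j\ge1}\lambda_j|z|^{2j},\qquad\lambda_j\ge0,\quad\sum_j\lambda_j=p(d-1),\quad\lambda_1\ge\frac{d}{d+1}\,p(d-1).$$
After the substitution $z=\zeta/\sqrt{4L'}$, it converges coefficientwise to $1+\tau|\zeta|^2$. Since
$$(1+\tau|\zeta|^2)e^{|\zeta|^2/2}=\int e^{\langle\zeta,x\rangle}w(x)\,d\gamma(x),$$
the quantum value tends to $\int Pw\,d\gamma<0$. Lemma \ref{lem:bases} completes the proof.
\end{proof}

Averaging over the unitaries $U\otimes\bar U$ preserves locality and the fidelity with $\phi$, and it produces an isotropic state. This yields a criterion for arbitrary states.

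\begin{corollary}
Let $\delta>0$ and let $d$ be large. Every state $\rho$ on $\C^d\otimes\C^d$ with $\langle\phi,\rho\phi\rangle\ge(2+\delta)\log d/d$ violates a Bell inequality with von Neumann measurements.
\end{corollary}

\section{Isotropic states: the local model}\label{sec:iso-l}

In the models of \cite{alm,wjd}, one party prefers outcomes close to a hidden vector, while the other answers linearly. We use two hidden vectors, one for each party, and this doubles the visibility.

\begin{theorem}\label{thm:iso-l}
Let $\delta>0$. For $d$ large enough, the state $\rho_p$ is local when $0\le p\le(2-\delta)\log d/d$.
\end{theorem}

\begin{proof}
Write the POVMs as $A_i=d\mu_ia_ia_i^*$ and $B_j^T=d\nu_jb_jb_j^*$, with unit vectors $a_i,b_j$. The kernel to be reproduced is $1+pd(|\langle a_i,b_j\rangle|^2-1/d)$. Fix a small $\eps>0$, and put $L=\log d$ and $h=\sqrt{(1-3\eps)L}$. Constants may depend on $\eps$, but not on the POVMs.

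\emph{An exact identity.} Let $y_1,y_2\in\C^d$ be independent standard complex Gaussian vectors. Let $\gamma'$ be the centered complex Gaussian law of variance $1-\eps$, and consider on $\C^2$ the probability measure
$$dM(\xi,\xi')=\frac{|\bar\xi+\xi'|^2}{2(1-\eps)}\,d\gamma'(\xi)\,d\gamma'(\xi').$$
For unit vectors $a,b$, put $w_l=a^*y_l$, $w_l'=b^*y_l$ and
$$u_a=\varphi_h(w_1)\varphi_\xi(w_2),\qquad v_b=\varphi_{\xi'}(w_1')\varphi_h(w_2').$$
Given $(\xi,\xi')$, both have mean one. We claim that
\begin{equation}\label{eq:exact}
\int\E[u_av_b]\,dM=1+\Lambda|\langle a,b\rangle|^2,\qquad\Lambda=(1-\eps)(2h^2+\eps-1).
\end{equation}
Indeed, $\varphi_\xi(w)\,d\gamma'(\xi)$ is the Gaussian law of mean $(1-\eps)w$ and variance $\eps(1-\eps)$. Therefore
$$\int\varphi_\xi(w_2)\varphi_{\xi'}(w_1')\,dM=\eps+\frac{1-\eps}2|\bar w_2+w_1'|^2.$$
With $z=a^*b$, we have $\bar w_2+w_1'=\bar z(w_1+\bar w_2')+G$, where $G$ is independent of $(w_1,w_2')$ and has variance $2(1-|z|^2)$. Under the weight $\varphi_h(w_1)\varphi_h(w_2')$, the variable $w_1+\bar w_2'$ has mean $2h$ and variance $2\eps$. So the weighted mean of $|\bar w_2+w_1'|^2$ is $2+|z|^2(4h^2+2\eps-2)$, and \eqref{eq:exact} follows.

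\emph{The model.} The response $u_a$ is too large when $|\xi|$ is large. We scale it down there, and we give such $\xi$ more weight in return. Let
$$\theta(\xi)=\exp\Big(-\frac{|\xi|^2-\eps L}{1-\eps}\Big)\quad\text{if }\eps L<|\xi|^2\le L^2,$$
and $\theta(\xi)=1$ otherwise. The integral of $(1+|\xi|^2)/\theta(\xi)$ against $\gamma'$ over this annulus is $O(L^4e^{-\eps L})$. Since $|\bar\xi+\xi'|^2\le(1+|\xi|^2)(1+|\xi'|^2)$, the measure $dM/(\theta(\xi)\theta(\xi'))$ has mass $Z=1+o(1)$. We draw $(\xi,\xi')$ from its normalization, and with $\beta=1-\eps$ we set
$$f_i=1+\beta\theta(\xi)\Big(u_{a_i}-\sum_l\mu_lu_{a_l}\Big),\qquad g_j=1+\beta\theta(\xi')\Big(v_{b_j}-\sum_l\nu_lv_{b_l}\Big).$$
By \eqref{eq:exact} and $\sum\mu_ia_ia_i^*=\sum\nu_jb_jb_j^*=I/d$,
$$\E f_ig_j=1+\frac{\beta^2\Lambda}Z\Big(|\langle a_i,b_j\rangle|^2-\frac1d\Big).$$

\emph{Positivity.} We have $2/(2-\eps)<1/(1-\eps)$, so \eqref{eq:spike} shows that $\|f\|^2,\|g\|^2\le Cd$. It also shows that the event $|\xi|^2>L^2$ contributes at most $Cd\,e^{-cL^2}$ to $\|f_i-1\|_{L^2}^2$. On this event we put $\hat f=1$.

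If $|\xi|^2\le L^2$, then $\theta(\xi)\varphi_h(w_1)\varphi_\xi(w_2)\le\eps^{-2}d^{1-\eps}$. By \eqref{eq:spike}, Lemma \ref{lem:resp} applies to this function with $S=\eps^{-3}d^{1-\eps}$, and it provides $\hat f$. We define $\hat g$ in the same way.

Then $\|f-\hat f\|$ and $\|g-\hat g\|$ decay faster than any power of $d$, and Lemma \ref{lem:round} applies with $\eta=o(1)$. Hence $\rho_p$ is local for $pd=(1-o(1))\beta^2\Lambda$, and for all smaller $p\ge0$ by convexity. Finally, $\beta^2\Lambda\ge(2-O(\eps))L$.
\end{proof}

\section{Random quantum states and Gaussian tensors}\label{sec:random}

From now on, $X$ is an $nk\times s$ matrix with independent standard complex Gaussian entries, $W=XX^*$, and $\rho=W/\Tr W$. This is the induced ensemble of \cite{jln}. \emph{With high probability} means with probability tending to one as $n\to\infty$, uniformly over the allowed $k$ and $s$.

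The threshold $s\sim n$ comes from the following lemma, applied to $X$ in two different directions. It is proved in Appendix \ref{app:net}.

\begin{lemma}\label{lem:net}
Let $Y:\C^{n_1}\times\C^{n_2}\to\C^{n_3}$ be a bilinear map with independent standard complex Gaussian coefficients, where $n_1+n_2\le(1-\eps)n_3$. With probability at least $1-2e^{-n_3}$, all unit vectors $x,x'$ satisfy
$$c_\eps\sqrt{n_3}\le|Y(x,x')|\le C\sqrt{n_3}.$$
Here $c_\eps>0$ depends only on $\eps$, and $C$ is an absolute constant.
\end{lemma}

\section{Unbalanced asymptotics: the nonlocal phase}\label{sec:rand-nl}

\begin{theorem}\label{thm:rand-nl}
Let $\eps>0$, $k\ge k_\eps$ and $s+k\le(1-\eps)n$. With high probability, there is a finite family of measurements for which every deterministic strategy produces, on some pair of inputs, a pair of outcomes that has probability zero under $\rho$. In particular, $\rho$ is not local.
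\end{theorem}

For $b\in\C^k$, define $T_b:\C^n\to\C^s$ by $T_ba=X^*(a\otimes b)/\sqrt n$, and let $\Pi_b$ be the orthogonal projection onto $\ker T_b$. The outcomes $aa^*$ and $bb^*$ never occur together if $a\in\ker T_b$. In this section, $db$ and $dg$ denote the uniform probability measure on the unit sphere of $\C^k$, and $c,C$ are positive constants that depend only on $\eps$.

\begin{lemma}\label{lem:good}
With high probability, the following hold.
\begin{enumerate}
\item[(i)] For all unit $b$, the $s$ singular values of $T_b$ lie in $[c,C]$.
\item[(ii)] For some $\theta\ge0$, we have $\|\int\Pi_b\,db-\theta I\|\le C/\sqrt k$.
\item[(iii)] For a set of $b$ of measure at least $1/2$, we have $\int T_g\Pi_bT_g^*\,dg\ge cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lem:net} with $(n_1,n_2,n_3)=(s,k,n)$.

(ii) Let $\chi(t)=(1-t/c)_+$, so that $\Pi_b=\chi(|T_b|)$ when (i) holds. The map $T\mapsto\chi(|T|)$ is $C$-Lipschitz in Hilbert--Schmidt norm, as one sees from the Hermitian dilation of $T$. Moreover, $\int\|T_b\|_2^2\,db=\|X\|_2^2/(nk)$, and $T_b$ is real linear in $X$. For a unit vector $x$, the function $\int\langle x,\chi(|T_b|)x\rangle\,db$ of $X$ is thus $C/\sqrt{nk}$-Lipschitz. By unitary invariance, its mean $\theta\ge0$ does not depend on $x$. Gaussian concentration and a union bound over a $1/4$-net of vectors $x$ give (ii).

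(iii) Fix $b$ and complete it to an orthonormal basis $b,b_2,\dots,b_k$. The integral equals $k^{-1}\sum_{j\ge2}T_{b_j}\Pi_bT_{b_j}^*$. Given $T_b$, it has the law of $GG^*/(nk)$, where $G$ is a Gaussian matrix with $s$ rows and $(k-1)(n-s)\ge\eps nk/2$ columns. For $k\ge4/\eps$, Lemma \ref{lem:net} with $n_2=1$ shows that the bound fails with probability $o(1)$. We conclude by Fubini's theorem and Markov's inequality.
\end{proof}

We assume (i)--(iii) for the rest of the section. Let $T_b^+=T_b^*(T_bT_b^*)^{-1}$. From $(I-\Pi_b)\Pi_{b'}=T_b^+T_{b-b'}\Pi_{b'}$ and the same identity with $b,b'$ exchanged, we get
\begin{equation}\label{eq:lip}
\|\Pi_b-\Pi_{b'}\|\le C|b-b'|
\end{equation}
for unit vectors $b,b'$. The main step is that the compressions to the kernels control the trace norm, with a constant that does not depend on $k$ or $n$.

\begin{proposition}\label{prop:compress}
Every Hermitian $Z\in M_n(\C)$ satisfies $\int\|\Pi_bZ\Pi_b\|_1\,db\ge c\|Z\|_1$.
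\end{proposition}

\begin{proof}
Let $\|Z\|_1=1$. Put $\psi(b)=\|\Pi_bZ\Pi_b\|_1$, which depends only on the line $\C b$, and $\bar\psi=\int\psi\,db$. For unit $b$ and small $g$, put
$$V(g)=(I+T_b^+T_g)^{-1}\Pi_b=\Pi_b+D(g)+O(|g|^2),\qquad D(g)=-T_b^+T_g\Pi_b.$$
The map $V$ is holomorphic, and $\|V(g)\|\le2$ for $|g|\le c$. Since $T_{b+g}=T_b(I+T_b^+T_g)$, we have $T_{b+g}V(g)=0$. Hence $\|V(g)^*ZV(g)\|_1\le4\psi(b+g)$.

Let $g,g'$ be unit vectors, let $\delta>0$ be small, and evaluate $V^*ZV$ at $\delta(\zeta g+\zeta'g')$, with $(\zeta,\zeta')$ in the unit bidisc. Up to an error $O(\delta^3)$ in trace norm, the result is a polynomial of degree at most two in $\zeta,\zeta'$ and their conjugates. Its coefficients at $1$, $\bar\zeta$, $\zeta'$ and $\bar\zeta\zeta'$ are
$$\Pi_bZ\Pi_b,\qquad\delta D(g)^*Z\Pi_b,\qquad\delta\Pi_bZD(g'),\qquad\delta^2D(g)^*ZD(g').$$
Each coefficient is the integral of the polynomial against a fixed bounded function on the bidisc. For independent uniform $b,g,g'$, the line through $b+\delta(\zeta g+\zeta'g')$ is uniform, by unitary invariance. With $U_b(g)=\Pi_b+D(g)$, we obtain
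$$\iiint\|U_b(g)^*ZU_b(g')\|_1\,dg\,dg'\,db\le C(\delta^{-2}\bar\psi+\delta).$$

On the other hand, for $b$ as in (iii),
$$\Sigma_b:=\int U_b(g)U_b(g)^*\,dg=\Pi_b+T_b^+\Big(\int T_g\Pi_bT_g^*\,dg\Big)(T_b^+)^*\ge cI.$$
For such $b$,
$$1\le C\|\Sigma_bZ\Sigma_b\|_1\le C\iint\|U_b(g)^*ZU_b(g')\|_1\,dg\,dg'.$$
Thus $1\le C(\delta^{-2}\bar\psi+\delta)$, and we choose $\delta$ to be a small constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand-nl}]
Suppose that the conclusion fails. By Tychonoff's theorem, there is one deterministic strategy, defined on all finite POVMs of Alice and all orthonormal bases of Bob, that never produces a pair of outcomes of probability zero. Let $\mathcal S$ be the set of unit vectors on the lines that Bob outputs. It meets every orthonormal basis, so its closure $\bar{\mathcal S}$ has measure at least $1/k$.

Consider the convex cone generated by the matrices $aa^*$, with $a\in\ker T_b$ and $b\in\mathcal S$. It does not contain $I$. Otherwise Alice would have a POVM made of such matrices, and any outcome of it would be incompatible with one of Bob's answers. By separation, there is a Hermitian $Z$ with
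$$\|Z\|_1=1,\qquad\Tr Z\ge0,\qquad\Pi_bZ\Pi_b\le0\quad(b\in\mathcal S).$$
By \eqref{eq:lip}, the function $b\mapsto\|\Pi_bZ\Pi_b\|_1+\Tr\Pi_bZ$ is $C$-Lipschitz, and it vanishes on $\bar{\mathcal S}$. By L\'evy's concentration inequality on the sphere, its mean is at most $C\sqrt{\log k/k}$. By (ii), $\int\Tr\Pi_bZ\,db\ge-C/\sqrt k$. Hence $\int\|\Pi_bZ\Pi_b\|_1\,db\le C\sqrt{\log k/k}$, which contradicts Proposition \ref{prop:compress} for $k\ge k_\eps$.
\end{proof}

\section{Unbalanced asymptotics: the local phase}\label{sec:rand-l}

We start with a deterministic criterion. Let $\sigma_a$ denote Bob's normalized conditional state when Alice obtains the outcome $aa^*$.

\begin{proposition}\label{prop:weak}
For every $0<\delta<1/4$ there are $c_\delta>0$ and $k_\delta$ with the following property. Let $k\ge k_\delta$, and let $\rho$ be a state on $\C^n\otimes\C^k$ such that $\|k\rho_B-I\|\le\delta$ and, for all $a$,
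$$k\sigma_a\ge4\delta I,\qquad\|k\sigma_a-I\|_2^2\le c_\delta\log k.$$
Then $\rho$ is local.
\end{proposition}

\begin{proof}
Let $A_i\propto a_ia_i^*$ and $\mu_i=\Tr\rho_AA_i$, and write $B_j=k\nu_jb_jb_j^*$. The kernel to be reproduced is $k\langle b_j,\sigma_{a_i}b_j\rangle$. With $Y_i=k(\sigma_{a_i}-\rho_B)/(1-\delta)$, it equals
$$\delta\big(1+\delta^{-1}\langle b_j,(k\rho_B-I)b_j\rangle\big)+(1-\delta)\big(1+\langle b_j,Y_ib_j\rangle\big).$$
The first bracket is nonnegative and does not depend on $i$, so it is a local kernel. It remains to treat the second. With $L=\log k$, we have
$$\Tr Y_i=0,\qquad\sum\mu_iY_i=0,\qquad Y_i\ge-(1-2\delta)I,\qquad\|Y_i\|_2^2\le9c_\delta L.$$

Put $\eps=\delta/20$, $\beta=1-\eps$, $h^2=L/2$ and $E=\beta^2h^2$. For a standard complex Gaussian vector $y\in\C^k$, let
$$f_i=1+\frac{\langle y,Y_iy\rangle}E,\qquad g_j=1+\beta\Big(\varphi_h(b_j^*y)-\sum_l\nu_l\varphi_h(b_l^*y)\Big).$$
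This is a model. Since $\E\langle y,Y_iy\rangle\varphi_h(b^*y)=(h^2+\eps-1)\langle b,Y_ib\rangle$, its kernel is $1+t_0\langle b_j,Y_ib_j\rangle$, where $t_0\to1/\beta>1$ as $k\to\infty$. So it suffices to verify the hypotheses of Lemma \ref{lem:round} with $\eta=o(1)$.

By \eqref{eq:spike}, $\|g\|\le Ce^{h^2/(2-\eps)}$. Lemma \ref{lem:resp}, with $S=k^{2/3}$, provides $\hat g$ such that $\|g-\hat g\|$ decays faster than any power of $k$.

For Alice, let $r_i=\max(-f_i,0)$, $\bar r=\sum\mu_ir_i$ and $\hat f_i=(f_i+r_i)/(1+\bar r)$. Then $\hat f_i\ge0$, $\sum\mu_i\hat f_i=1$ and $|\hat f_i-f_i|\le r_i+\bar r|f_i|$. All moments of $f_i$ are bounded, by hypercontractivity. With $q=1+\eps$, H\"older's inequality gives
$$\|f-\hat f\|\le C\max_i\|r_i\|_{L^{2q}}.$$
Let $t=1+\delta$. Then $I+tY_i\ge\delta I$ and $\Tr Y_i=0$, so
$$\E r_i^{2q}\le C\,\E e^{-t(E+\langle y,Y_iy\rangle)}=\frac{Ce^{-tE}}{\det(I+tY_i)}\le C\exp\big(-tE+C_\delta\|Y_i\|_2^2\big).$$
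Our choice of $\eps$ gives $t\beta^2/(2q)>1/(2-\eps)$. If $c_\delta$ is small enough, it follows that $\|f-\hat f\|\,\|g\|\to0$. Since $\|\hat f\|$ is bounded, $\|\hat f\|\,\|g-\hat g\|\to0$ as well.
\end{proof}

\begin{theorem}\label{thm:rand-l}
For every $\eps>0$ there are $k_\eps$ and $C_\eps$ such that the random state $\rho$ is local with high probability, provided that
$$k_\eps\le k\le n,\qquad s\ge(1+\eps)(n+k),\qquad s\ge C_\eps k^2/\log k.$$
\end{theorem}

\begin{proof}
For a unit vector $a$, let $X_a=(a^*\otimes I)X\in M_{k\times s}(\C)$, so that $\sigma_a\propto X_aX_a^*$. By Lemma \ref{lem:net} with $(n_1,n_2,n_3)=(n,k,s)$, with high probability
\begin{equation}\label{eq:cond}
c_\eps sI\le X_aX_a^*\le CsI\quad\text{for all }a.
\end{equation}
For fixed $a$, the function $\|X_aX_a^*-sI\|_2$ of $X_a$ has second moment $k^2s$, and it is $C\sqrt s$-Lipschitz on the set where the upper bound in \eqref{eq:cond} holds. A Lipschitz extension from this set has median at most $2k\sqrt s$. We apply Gaussian concentration to the extension and take a union bound over a $1/4$-net of vectors $a$. Since $X_aX_a^*-s|a|^2I$ is quadratic in $a$, its norm on the sphere is at most twice its maximum on the net. Hence, with high probability,
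$$\sup_a\big\|X_aX_a^*/s-I\big\|_2\le C\,\frac{k+\sqrt n}{\sqrt s}\le C\Big(1+\sqrt{\frac{\log k}{C_\eps}}\Big).$$
For large $k$, this forces $\Tr X_aX_a^*/(ks)\in[1/2,2]$. Then $k\sigma_a\ge c_\eps I/2$, and $\|k\sigma_a-I\|_2$ is at most twice the bound above. Finally, $\E\|W_B/(ns)-I\|_2^2=k^2/(ns)\to0$, where $W_B$ is the partial trace of $W$ over $\C^n$. Proposition \ref{prop:weak} thus applies, with $\delta$ depending only on $\eps$, once $C_\eps$ and $k_\eps$ are large.
\end{proof}

If $n\ge k^2$ and $k$ is large, then $k$ and $k^2/\log k$ are negligible compared to $n$. Theorems \ref{thm:rand-nl} and \ref{thm:rand-l} then give the first part of Theorem 2.

\section{Balanced asymptotics}\label{sec:bal}

When $n$ is much smaller than $k^2$, nonlocality persists far beyond $s=n$. The next result, together with Theorem \ref{thm:rand-l}, gives the second part of Theorem 2.

\begin{theorem}\label{thm:bal}
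There is $c>0$ such that, for $2\le k\le n$ and $s\le ck^2/(\log n\log k)^2$, the random state $\rho$ is with high probability not von Neumann local.
\end{theorem}

\begin{proof}
For $M\in M_n(\C)\otimes M_k(\C)$, let $M^\circ$ be its component that is traceless in both factors. Let $\|M\|_{R,p}$ be the Schatten $p$-norm of the realigned matrix, that is, of the matrix of coefficients of $M$ in orthonormal bases of the two factors. We have
$$\iint f_\rho(a,b)\,\big(\tfrac12aa^*-I\big)\otimes\big(\tfrac12bb^*-I\big)\,d\gamma\,d\gamma=\frac{nk}{(n+1)(k+1)}\,\rho^\circ.$$
By \eqref{eq:level}, $\|\int u\,(\frac12aa^*-I)\,d\gamma\|_2\le C\log n$ for $u\in\mathcal D_n$. By Lemma \ref{lem:bases} and duality, every von Neumann local state therefore satisfies
\begin{equation}\label{eq:real}
\|\rho^\circ\|_{R,1}\le C\log n\log k.
\end{equation}

The realignment of $W^\circ$ is a sum of $s$ independent centered matrices. Each is a compression of $G\otimes\bar G$, where $G$ is a Gaussian $n\times k$ matrix. In the expansion of the fourth moment, at most $3s^2$ terms survive, so
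$$\E\|W^\circ\|_{R,2}^2=s(n^2-1)(k^2-1),\qquad\E\|W^\circ\|_{R,4}^4\le3s^2\,\E\|G\|_4^8\le Cs^2n^4k^2.$$
H\"older's inequality gives $\E\|W^\circ\|_{R,1}\ge c\sqrt s\,nk^2$. The gradient of $\|W^\circ\|_{R,1}$ in $X$ has norm at most $2k\|X\|$. By the Gaussian Poincar\'e inequality, the variance is at most $Ck^2(nk+s)=o(sn^2k^4)$. Since $\Tr W\le2nks$ with high probability, we get $\|\rho^\circ\|_{R,1}\ge ck/\sqrt s$. This violates \eqref{eq:real} in the stated range.
\end{proof}

\section{Comparing nonlocality and entanglement criteria via thresholds}\label{sec:comp}

Table \ref{tbl} collects the thresholds. The first two rows are taken from \cite{aub,bn,hh,jln}, and the last row is the contribution of this paper. An isotropic state must exceed the reduction threshold by a factor $2\log d$ to become nonlocal. For unbalanced random states the two thresholds agree as $k\to\infty$, and the transition is abrupt: a local model for all POVMs gives way to correlations that have no local part at all.

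\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|c|}
\hline
& Isotropic ($p$) & Unbalanced ($s/nk$) & $n=k=d$ ($s$)\\ \hline\hline
Partial transp. & $\frac1{d+1}$ & $2+2\sqrt{1-\frac1{k^2}}$ & $4d^2$\\ \hline
Reduction & $\frac1{d+1}$ & $c_{red}\sim\frac1k$ & $o(d^2)$\\ \hline
Bell nonlocality & $\sim\frac{2\log d}d$ & $\sim\frac1k$ & between $\frac{c_0d^2}{\log^4d}$ and $\frac{C_0d^2}{\log d}$\\ \hline
\end{tabular}
\medskip
\caption{Thresholds. In the middle column, $n\to\infty$ first, and $\sim$ refers to $k\to\infty$.}
\label{tbl}
\end{table}

Our results leave three points open. In the balanced regime we do not determine the power of the logarithm; we expect the order $d^2/\log d$, but we have no proof. In the unbalanced regime we obtain the threshold only asymptotically in $k$, and not as an exact formula like \eqref{eq:cred}. Finally, our Bell inequalities come from limiting or compactness arguments, and we have not estimated the number of settings that they need.

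\appendix

\section{A decomposition lemma}\label{app:dec}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Let $0\le w\le u$ have mass at least $e^{-\eps L}$. We find $g\le w$, of mass at least $e^{-4\eps L}$, whose normalization is $(1+4\eps)L$-regular. The lemma follows by starting from $w=u$ and removing such pieces finitely many times.

For nonzero $g$ with $0\le g\le w$, let $\mathsf m(g)=\int g\,d\gamma$ and $\hat g=g/\mathsf m(g)$. Put
$$\Psi(g)=2D(\mathcal T\hat g)+\log\mathsf m(g).$$
By \eqref{eq:lsi}, $\Psi(g)\le2\eps L+(1-2\eps)\log\mathsf m(g)$. So $\Psi(g)<-\eps L\le\Psi(w)$ whenever $\mathsf m(g)<e^{-4\eps L}$. The remaining functions $g$ form a weakly compact subset of $L^2(\gamma)$. On it $\Psi$ is weakly continuous, because $\mathcal T$ is compact and the functions are uniformly bounded. Let $g$ be a maximizer. Then $\hat g\le e^{(1+4\eps)L}$, and it remains to prove the Poincar\'e inequality.

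Let $a$ have density $\hat g$, and let $y=\sqrt\eps\,a+\sqrt{1-\eps}\,G$. Take an event $\{a\in A\}$ of probability $0<p\le1/2$. We average the inequalities $\Psi(g\mathbf 1_A)\le\Psi(g)$ and $\Psi(g\mathbf 1_{A^c})\le\Psi(g)$, with weights $p$ and $1-p$. The result says that the mutual information between $\mathbf 1_A(a)$ and $y$ is at most $\mathsf h(p)/2$, where $\mathsf h$ is the binary entropy. Equivalently,
$$\E\,\mathsf h(\psi)\ge\mathsf h(p)/2,\qquad\psi=\mathbb P(a\in A\mid y).$$
For $x\le1/2$ and $0<\eta<1$, we have $\mathsf h(x)\le x\log(e/x)\le x\log(1/\eta)+\eta$. Hence $\mathsf h(x)\le2x(1-x)\log(1/\eta)+\eta$ on $[0,1]$. Taking $\eta=p/4$ and using $\mathsf h(p)\ge p\log(2/p)$, we find
$$\E\psi(1-\psi)\ge p\,\frac{\frac12\log(2/p)-\frac14}{2\log(4/p)}\ge\frac p{10}.$$

Let $a'$ be a conditionally independent copy of $a$ given $y$. The left hand side is $\mathbb P(a\in A,\ a'\notin A)$. So the reversible Markov kernel $a\mapsto a'$ has conductance at least $1/10$. By Cheeger's inequality \cite{ls}, the spectral gap is at least one eighth of the squared conductance, hence at least $1/800$. This kernel is the product of the conditional expectation $f(y)\mapsto\E[f(y)\mid a]$ with its adjoint. Therefore $\Var\E[f(y)\mid a]\le(1-\frac1{800})\Var f(y)$. The Gaussian Poincar\'e inequality in $G$ now gives
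$$\Var f(y)=\E\Var(f(y)\mid a)+\Var\E[f(y)\mid a]\le\E|\nabla f(y)|^2+\Big(1-\frac1{800}\Big)\Var f(y),$$
which is the claim.
\end{proof}

\section{A net argument}\label{app:net}

\begin{proof}[Proof of Lemma \ref{lem:net}]
For fixed unit vectors, $|Y(x,x')|^2$ is a sum of $n_3$ standard exponential variables. A $1/4$-net of each sphere, together with the Chernoff bound, gives the upper estimate with probability at least $1-e^{-n_3}$, for an absolute constant $C\ge1$.

For $0<\delta<1$, we have $\mathbb P(|Y(x,x')|\le\delta\sqrt{n_3})\le(e\delta^2)^{n_3}$. Take $\delta/(4C)$-nets of the two spheres. Their product has at most $(12C/\delta)^{2(1-\eps)n_3}$ points. The probability that $|Y|\le\delta\sqrt{n_3}$ at one of them is at most $(144eC^2\delta^{2\eps})^{n_3}$, which is less than $e^{-n_3}$ for small $\delta$. By the upper estimate, moving to the nearest point of the net changes $|Y|$ by at most $\delta\sqrt{n_3}/2$. So we can take $c_\eps=\delta/2$.
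\end{proof}

\end{document}
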